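\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sq}{\mathsf q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\zZ}[1]{\Z/#1\Z}
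\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{A classification of the non-quadratic unexplained entanglements of prime division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels and Morrow determined the unexplained $(p,q)$-entanglements that occur for infinitely many $j$-invariants of elliptic curves over $\Q$. We determine those that occur at all. Moreover, we prove that if $j(E)\neq0$, then every unexplained $(p,q)$-entanglement of $E$ is quadratic unless $E$ lies in one of five known genus zero families, of levels $6$, $10$ and $14$. The results are unconditional and hold for all primes. The main work is to find the rational points on two infinite families of covers of non-split Cartan modular curves.
\end{abstract}
\maketitle

\section{\bf Introduction}

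Let $E/\Q$ be an elliptic curve, and let $G_n\subseteq\GL_2(\zZ n)$ be the image of the Galois action on $E[n]$. For distinct primes $p$ and $q$, the group $G_{pq}$ is not determined by $G_p$ and $G_q$. One must also know the field
\[
F=\Q(E[p])\cap\Q(E[q]).
\]
By the Weil pairing, this field can be non-trivial for cyclotomic reasons. The following definition of Daniels and Morrow \cite{DM} sets those cases aside.

\begin{defn}
Let $p<q$ be primes. If $F\neq\Q$, then $E$ has a \textsf{\textbf{$(p,q)$-entanglement}} of \textsf{\textbf{type}} $T=\Gal(F/\Q)$. It is \textsf{\textbf{unexplained}} if $F\not\subseteq\Q(\zeta_{pq})$.
\end{defn}

Theorem A of \cite{DM} lists the unexplained pairs $((p,q),T)$ that occur for infinitely many $j$-invariants. All of them have $q\leq13$, and exactly three have $T\not\simeq\zZ2$. The proof enumerates modular curves of genus at most one, so it leaves open what happens on the infinitely many modular curves of higher genus.

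\subsection*{Main contributions}
We settle this question for every type other than $\zZ2$. The difficulty is that $G_q$ might normalize a non-split Cartan subgroup for a large prime $q$. Such a group has a quotient $S_3$ whenever $q\equiv2\pmod3$, and so do $\GL_2(\F_2)$ and $\GL_2(\F_3)$. For $p=2$ or $3$, an entanglement therefore requires no isogeny or other structure at $p$. Nor can it be excluded by local conditions.

\begin{example}
Let $q\equiv8\pmod9$ and let $E$ be $y^2=x^3+q$. By cubic reciprocity, $\Q(E[2])=\Q(\sqrt{-3},\sqrt[3]{q})$ is contained in $\Q(E[q])$. Thus the modular curve of this entanglement has a rational point with $j=0$.
\end{example}

\subsection*{Statement of results}
Our main theorem says that $j=0$ is the only source of new examples.

\begin{thmx}\label{thm:A}
Let $E/\Q$ be an elliptic curve with $j(E)\neq0$, and let $p<q$ be primes. Suppose that $E$ has an unexplained $(p,q)$-entanglement of type $T\not\simeq\zZ2$. Then one of the following holds:
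\begin{enumerate}
\item $(p,q)=(2,3)$, $T\simeq S_3$, and $\Q(E[2])=\Q(\sqrt{-3},\sqrt[3]{\Delta_E})$;
\item $(p,q)=(2,5)$, $T\simeq S_3$, and $G_5$ has projective image $S_4$;
\item $(p,q)=(2,7)$, $T\simeq\zZ3$, and $E$ has a rational $7$-isogeny.
\end{enumerate}
In particular, $E$ gives a rational point on one of the five genus zero curves of these types in \cite[Section 8.1]{DM}.
\end{thmx}

For instance, if $j(E)\neq0$ and $p,q$ are odd, then $F$ is quadratic or lies in $\Q(\zeta_{pq})$. Adding the curves with $j=0$, we can replace ``infinitely many'' by ``at least one'' in the theorem of Daniels and Morrow.

\begin{thmx}\label{thm:B}
Let $p<q$ be primes. Some elliptic curve over $\Q$ has an unexplained $(p,q)$-entanglement of type $T$ if and only if one of the following holds:
\begin{enumerate}
\item $T\simeq\zZ2$;
\item $T\simeq\zZ3$ and $(p,q)=(2,7)$;
\item $T\simeq S_3$, and at least one of $p,q$ is not $\pm1$ modulo $9$;
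\item $T\simeq S_3\times\zZ2$ and $p=3$.
\end{enumerate}
\end{thmx}

We do not classify the non-CM curves with a quadratic entanglement. That problem includes finding the rational points on certain double covers of $X_{ns}^+(q)$, to which our methods do not apply.

\subsection*{Overview of proof of Theorem \ref{thm:A}}\mbox{}

\medskip\noindent\underline{\sc Step 0}: Group theory and inertia reduce the theorem to three kinds of $S_3$-entanglement.

\medskip\noindent\underline{\sc Step 1}: Suppose that $G_q$ is of non-split type, and that $p=2$ or $G_p$ is of non-split type. The modular curve has two Galois orbits of cusps. By integrating Siegel units along winding cycles, we show that a rational point cannot meet one of the orbits at any prime. A modular unit then bounds the numerator of $j$, and this conflicts with $v_q(j)\geq4$ unless $j=0$.

\medskip\noindent\underline{\sc Step 2}: Suppose that $G_q$ is of non-split type and $p=3$. Here there is only one orbit of cusps, so we use Chabauty's method on a $q$-adic disc around $j=0$, with differentials built from weight one theta series. A second rational point forces many central Hecke $L$-values to be divisible by $q$. The Cassels--Tate pairing then makes them divisible by $q^2$, and this contradicts an archimedean bound.

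\medskip\noindent\underline{\sc Step 3}: If $G_7$ normalizes a split Cartan subgroup, we show that $j$ is an integer, and hence that $E$ has CM.

\subsection*{Related results}
The family in Theorem \ref{thm:A}(1) is due to Brau--Jones \cite{BJ}. Jones--McMurdy \cite{JM} found the non-abelian entanglements of genus zero. Daniels, Lozano-Robledo and Morrow \cite{DLM} sorted the abelian $(p,q)$-entanglements into classes, up to an undetermined finite set of $j$-invariants. Bourdon \cite{Bou} met entanglements between two non-split images in her work on isolated points, and observed in examples that the relevant curves have quotients of rank zero.

Step 1 owes its outline to Mazur \cite{Maz77,Maz78} and to Bilu--Parent \cite{BP}. Its closest relatives are the papers of Le Fourn--Lemos \cite{LL} and Furio--Lombardo \cite{FL} on the index three subgroup of a non-split Cartan normalizer. The argument for $v_q(j)\geq4$ comes from \cite{FL}. Step 2 uses the link between products of weight one Eisenstein series and rank zero, as in Borisov--Gunnells \cite{BG}, and the Birch and Swinnerton-Dyer formula of Burungale--Flach \cite{BF}. No form of Serre's uniformity conjecture is used.

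\subsection*{Outline of paper}
Section \ref{sec:prelim} collects background. Sections \ref{sec:groups}--\ref{sec:split} carry out Steps 0--3. Section \ref{sec:CM} treats CM curves and completes the proofs.

\subsection*{Conventions}
We write $D_n$ for the dihedral group of order $2n$, and $r^*=(-1)^{(r-1)/2}r$ for an odd prime $r$. We put $\zeta=e^{2\pi i/3}$, $K=\Q(\zeta)$ and $\cO=\Z[\zeta]$. The letter $\sq$ denotes $e^{2\pi i\tau}$ or a Tate parameter. Valuations satisfy $v_\ell(\ell)=1$.

\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Galois representations of elliptic curves}
Let $E/\Q$ be non-CM. We use the following results.

\begin{enumerate}
\item[(F1)] If $r\geq5$ is prime and $G_r\neq\GL_2(\F_r)$, then $G_r$ is of one of four types \cite{Ser,Maz78,BPR,BDMTV,Zyw}.
\begin{itemize}
\item Type \texttt{B}: it lies in a Borel subgroup, and $r\in\{5,7,11,13,17,37\}$.
\item Type \texttt{S4}: it is the full preimage of a projective $S_4$, and $r\in\{5,13\}$.
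\item Type \texttt{Ns}: it is irreducible and normalizes a split Cartan subgroup, and $r\in\{5,7\}$.
\item Type \texttt{Nn}: it lies in the normalizer of a non-split Cartan subgroup, with equality if $r\leq7$.
\end{itemize}
The group $G_3$ is $\GL_2(\F_3)$, a Cartan normalizer, or a subgroup of a Borel subgroup.
\item[(F2)] Type \texttt{B} with $r\in\{11,17,37\}$ and type \texttt{S4} with $r=13$ occur for nine $j$-invariants in all. For these, $r$ is the only non-surjective prime \cite{BDMTV}, \cite[Section 4]{DGJ}. The two with $r=37$ are negative. The three of type \texttt{S4} have $v_3(j)=-13$ or $v_5(j)=-13$.
\item[(F3)] If $E$ has a rational $13$-isogeny, then its mod $5$ and mod $7$ representations are surjective \cite[Proposition 22]{FGMR}.
\item[(F4)] If $G_r$ is of type \texttt{Nn} for some $r\geq11$, and $G_{r'}$ normalizes a split Cartan subgroup for another prime $r'$, then $j(E)\in\Z$ \cite{Lem}.
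\end{enumerate}

In types \texttt{Ns} and \texttt{Nn}, let $K_r$ be the quadratic field cut out by the Cartan subgroup. In type \texttt{Nn} it is imaginary.

For $r\geq5$, let $e_r\in\{1,2,3,4,6\}$ be the least ramification index over which $E$ has good reduction at $r$. Inertia at $r$ acts on the prime-to-$r$ torsion through a cyclic group of order $e_r$. If $v_r(j)<0$, we put $e_r=1$. The next lemma is essentially contained in \cite{Ser,FL}.

\begin{lemma}\label{lem:local}
Let $E/\Q$ be an elliptic curve, and let $r\geq5$ be a prime not dividing $\#G_r$. Let $I\subseteq G_r$ be an inertia group at $r$, and put $e=e_r$. Then one of the following holds.
\begin{enumerate}
\item[(i)] We have $e\mid r-1$, and the decomposition group acts by a sum of two characters. The projective image of $I$ is cyclic of order $r-1$, or possibly $(r-1)/3$ if $3\mid e$.
\item[(ii)] The curve is potentially supersingular and $e\mid r+1$. The leading term of the formal parameter $t$ makes $E[r]$ a line over $\F_{r^2}$. The group $I$ is a subgroup of $\F_{r^2}^\times$ of index $1$, or possibly $3$ if $3\mid e$ and $9\nmid r+1$. If $3\mid e$, then $v_r(j)\geq4$.
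\end{enumerate}
\end{lemma}

\begin{proof}
In the potentially multiplicative and potentially ordinary cases, $E[r]$ is locally reducible and semisimple. The ratio of its two characters on inertia is the cyclotomic character times the square of a character of order $e$. This gives (i).

In the supersingular case, let $h$ be the Hasse invariant of a good model. If $v_r(h)<r/(r+1)$, the Newton polygon of $[r](t)$ gives torsion points of valuation $v_r(h)/(r^2-r)$. These are wildly ramified, which is impossible. Hence $v_r(h)\geq r/(r+1)$, and all non-zero points have $v_r(t)=1/(r^2-1)$.

A formal parameter defined over $\Q_r$ differs from $t$ by a factor of valuation $k/e$. So inertia acts by the power $1-k(r^2-1)/e$ of a fundamental character of level two, which gives the claim on the index. If $3\mid e$, then $j\equiv0$, and $v_r(j)$ is prime to $3$. Since the Hasse invariant has simple zeros, $v_r(j)\geq3r/(r+1)>2$. Thus $v_r(j)\geq4$.
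\end{proof}

Comparing projective orders gives three consequences.
\begin{itemize}
\item If $G_r$ normalizes a non-split Cartan subgroup and $r\neq7$, then (ii) holds.
\item In type \texttt{Ns} with $r=7$, case (i) holds, and $7$ is not inert in $K_7$.
\item Suppose that $3\nmid e_r$. In type \texttt{Ns}, the prime $r$ splits in $K_r$. In type \texttt{Nn}, the group $I$ is the whole Cartan subgroup and $r$ is inert in $K_r$.
\end{itemize}

The $j$-map of $X_s^+(7)$ is \cite{Zyw}
\begin{equation}\label{eq:js7}
j=\frac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{f_7(t)^7},\qquad f_7=t^3-4t^2+3t+1.
\end{equation}
Modulo $f_7$ we have $(t+1)(t^2-5t+8)\equiv7$ and $(t+1)(t^2-5t+1)\equiv-7t$, and the quartic is congruent to $t^2-5t+8$. So for $t\in\Z$, only the prime $7$ can cancel in \eqref{eq:js7}. Also $49\nmid f_7(t)$, because $f_7(t-1)$ is Eisenstein at $7$.

\begin{lemma}\label{lem:int7}
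If $G_7$ normalizes a split Cartan subgroup and $j(E)\in\Z$, then $E$ has CM.
\end{lemma}

\begin{proof}
We must have $t\in\Z$ and $f_7(t)\mid7$. Hence $-1\leq t\leq3$, and $j\in\{0,-96^3,54000,-12288000\}$.
\end{proof}

\subsection{Abelian integrals}
We use the theorem of Kolyvagin--Logachev \cite{KL}: if $g$ is a weight two newform on $\Gamma_0(n)$ with $L(g,1)\neq0$, then the abelian variety $A_g$ has finitely many rational points. We also use the following form of Chabauty's principle.

\begin{lemma}\label{lem:chab}
Let $Y$ be a curve over a number field $k$, with Jacobian $J$. Let $\omega$ be a holomorphic differential that comes from a quotient of $J$ with finitely many $k$-points. Let $Z(s)$ be a sum of analytic maps from an open $\ell$-adic disc to $Y$. If a non-zero multiple of $Z(s_0)-Z(0)$ has class in $J(k)$, then the termwise integral $\int_0^{s_0}Z^*\omega$ is zero.
\end{lemma}

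\begin{proof}
The class is torsion in the quotient, so the abelian logarithm attached to $\omega$ kills it. On an open disc, that logarithm is computed by termwise integration \cite[Section 3]{KRZ}.
\end{proof}

\subsection{Siegel functions}
Let $B_1,B_2$ be the periodic Bernoulli functions, with $B_1(0)=0$. The Siegel function $g$ of the torsion point $(k+l\tau)/N$ has order $\frac N2B_2(l/N)$ in $\sq^{1/N}$ \cite[Chapter 2]{KuL}. Its product expansion also gives \cite{Bru}
\begin{equation}\label{eq:brunault}
\frac1{2\pi}\int_0^{i\infty}d\arg g=B_1(k/N)B_1(l/N).
\end{equation}

\subsection{Modular forms of level three}
We evaluate modular forms on elliptic curves equipped with a differential. A quotient $E/G$ always carries the differential that pulls back to the given one on $E$. Let $\cE(z)=\sum_\lambda(z+\lambda)^{-1}$ be Hecke's Eisenstein series of weight one. It is odd, and
\begin{equation}\label{eq:dist}
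\cE(E/G,z)=\sum_{u\in G}\cE(E,z+u).
\end{equation}

Call a basis $(P,Q)$ of $E[3]$ \emph{normalized} if it has the same Weil pairing as $(1/3,\tau/3)$. If $M=\#G$ is prime to $3$, we give $E/G$ the normalized basis $(P,MQ)$. The cubic theta functions \cite{BB} are
\[
a=2\sqrt{-3}\,\cE(P)=\sum_{\alpha\in\cO}\sq^{\Nm\alpha},\qquad
c=-\sum_{k\bmod3}\zeta^{-k}\cE(Q+kP)=\frac{a(\tau/3)-a(\tau)}2=3\sq^{1/3}(1+\sq+\cdots).
\]
They generate the ring of modular forms on $\Gamma(3)$. The group $\SL_2(\Z)$ acts on their span, preserving $|a|^2+2|c|^2$, with determinant the character of $\eta^8$. On a model $y^2=x^3+Ax+B$ we have
\begin{equation}\label{eq:ident}
3\eta^8=c(a^3-c^3),\qquad a^3-c^3=\text{const}\cdot y(P),\qquad ac=\sum_{k\bmod3}\zeta^{-k}x(Q+kP).
\end{equation}
Let $r\equiv2\pmod3$ be prime and $0\neq R\in E[3]$. By \eqref{eq:dist}, the sum of $\cE(E/C,R)$ over the subgroups $C$ of order $r$ is $r\cE(rR)+r\cE(R)=0$. Hence
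\begin{equation}\label{eq:hecke0}
\sum_{\#C=r}a(E/C)=\sum_{\#C=r}c(E/C)=0.
\end{equation}

For $n\equiv1\pmod3$, let $Y_n/K$ be the modular curve of cyclic $n$-isogenies $E_1\to E_2$ with a normalized basis of $E_1[3]$. It is isomorphic to $X_0(9n)$ over $K$.

\begin{lemma}\label{lem:RS}
The form $\cF_n=a(E_1)c(E_2)-c(E_1)a(E_2)$ is a cusp form of weight two on $Y_n$. It comes from a quotient of the Jacobian with finitely many $K$-points.
\end{lemma}

\begin{proof}
Under $\Gamma_0(n)$ the form has the character of $\eta^8$. This character is non-trivial on the stabilizer of every cusp, so $\cF_n$ is cuspidal.

On $X_0(9n)$, the form is a combination of products $a(d\tau)a(d'\tau)$. Both factors are Eisenstein series with $L$-function $\zeta_K$, up to finitely many Euler factors. Unfolding one of them (Rankin--Selberg, see \cite[\S19]{Jac}) shows that the Petersson product with a form in the old class of a newform $g$ is a multiple of $L(g,1)L(g\otimes\chi_{-3},1)$. So $\cF_n$ involves only those $g$ for which this product is non-zero, and for these $A_g(K)$ is finite.
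\end{proof}

\section{\bf Group theoretic reductions}\label{sec:groups}

We attach a Galois set $\theta_r$ with three elements to $E$ in the following cases.
\begin{itemize}
\item Let $r\equiv2\pmod3$, and let $G_r$ normalize a non-split Cartan subgroup. This is automatic for $r=2$. Identify $E[r]$ with $\F_{r^2}$, and let $\theta_r$ be the set of cosets of the cubes in $\F_{r^2}^\times$.
\item For $r=3$, let $\theta_3$ be the set of cube roots of $\Delta_E$.
\item Let $r=7$, and let $G_7$ normalize a split Cartan subgroup. Let $\theta_7$ consist of the three pairs of lines with slopes $\pm1$, $\pm2$, $\pm3$ relative to the two axes.
\end{itemize}
In each case, the only possible $S_3$-quotient of $G_r$ is its action on $\theta_r$.

\begin{lemma}\label{lem:V4}
Let $E/\Q$ be any elliptic curve. If $T$ has a quotient $(\zZ2)^2$, then $p\geq3$, and each of $\Q(E[p])$ and $\Q(E[q])$ has the same quadratic subfields as $\Q(\sqrt{p^*},\sqrt{q^*})$. In particular, an unexplained type of exponent two is $\zZ2$.
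\end{lemma}

\begin{proof}
Each $G_r$ has at most three subgroups of index two, by (F1) and by the list of CM images in \cite{Zyw}. For odd $r$, one of them cuts out $\Q(\sqrt{r^*})$.
\end{proof}

For the rest of this section, $E$ is non-CM and its $(p,q)$-entanglement is unexplained. If $G_r=\GL_2(\F_r)$ for some $r\in\{p,q\}$ with $r\geq5$, then the other group has no composition factor $\mathrm{PSL}_2(\F_r)$, and so $F\subseteq\Q(\zeta_r)$. Hence each such $r$ has one of the types in (F1).

\begin{lemma}\label{lem:D4}
The group $T$ has no quotient $D_4$.
\end{lemma}

\begin{proof}
Suppose that it has one. Then each of $p,q$ is of type \texttt{Ns} or \texttt{Nn}, or equals $3$ with $G_3$ a Cartan normalizer. In type \texttt{Nn}, the cyclic Cartan part of $G_r$ maps onto the cyclic subgroup of order four, and so $r\equiv3\pmod4$.

If both primes are of type \texttt{Nn}, then $K_p=K_q$. By Lemma \ref{lem:V4}, this field is $\Q(\sqrt{-p})$ or $\Q(\sqrt{-q})$. That is impossible, because the determinant is surjective on the Cartan part. Type \texttt{Ns} at $7$ together with type \texttt{Nn} is excluded by (F4) and Lemma \ref{lem:int7}.

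Otherwise one of the primes, $r'\in\{3,5\}$, has $G_{r'}$ a $2$-group, and the other is some $r\geq5$. Then $3\nmid e_r$, so $K_r$ is unramified at $r$, and therefore $K_r=\Q(\sqrt{r'^*})$.

If $r$ is of type \texttt{Ns}, then it splits in $K_r$, so $(r',r)=(3,7)$ and $e_7\leq2$. Inertia at $7$ then acts on $E[3]$ through $\{\pm1\}\subseteq[G_3,G_3]$. This contradicts $\sqrt{-7}\in\Q(E[3])$.

If $r$ is of type \texttt{Nn}, then $r'=3$ and $r$ is inert in $K$, so $r\geq11$. Inertia at $r$ has cyclic image of order four in $D_4$. Hence $e_r=4$ and $r\mid j-1728$. The determinant one part of the non-split normalizer modulo $3$ has image $(\zZ2)^2$ in $D_4$, so $G_3$ must be the split normalizer. Thus $j=(t-6-27/t)^3$ with $t\in\Q$ \cite{Zyw}. By (F4), $t$ is an integer dividing $27$. The only non-CM value is $j=-1728$, and $r\nmid3456$.
\end{proof}

\begin{prop}\label{prop:reduce}
If $T\not\simeq\zZ2$, then either a conclusion of Theorem \ref{thm:A} holds, or $\theta_p$ and $\theta_q$ are both defined and are isomorphic.
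\end{prop}

\begin{proof}
Suppose first that $p=2$ and $T\simeq\zZ3$. Then $G_q$ has a cubic character that does not factor through the determinant. This forces type \texttt{B} with $q\in\{7,13,37\}$. Also $\Delta_E$ is a square, so $q\neq37$ by (F2). For $q=13$, the curve $E$ would give a non-cuspidal point on $y^2=t(t^2+6t+13)$, where $t$ is the usual coordinate on $X_0(13)$. This is the curve \texttt{52a1}, whose two rational points are cusps. So $q=7$.

We claim that in every other case $T$ has a quotient $S_3$. For $p\leq3$, this follows from the list of groups $G_p$ and Lemmas \ref{lem:V4} and \ref{lem:D4}.

Next suppose that one of the primes is some $r\geq11$ of type \texttt{Nn}. The image of inertia at $r$ in $T$ has order dividing $e_r$. By Lemma \ref{lem:local}(ii), so does the image of the Cartan part of $G_r$. Since $e_r\mid r+1$, the group $T$ is a quotient of $D_{e_r}$, and the same two lemmas apply.

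By (F2) and (F3), only $(p,q)=(5,7)$ remains. Here the exponent of $T^{\rm ab}$ divides $\gcd(4,6)=2$. So $T$ is a non-abelian $\{2,3\}$-group, and $G_7$ is of type \texttt{Ns} or \texttt{Nn}. If $3\mid\#T$, then $T$ has a non-central normal Sylow subgroup of order three, and the claim holds. Otherwise $T$ is a non-abelian $2$-group with $T^{\rm ab}\simeq(\zZ2)^2$, so it is $Q_8$ or has a quotient $D_4$. It is not $Q_8$, since complex conjugation is non-trivial on $\sqrt{-7}\in F$. This proves the claim.

Among the types in (F1), an $S_3$-quotient exists only when $\theta_r$ is defined or the type is \texttt{S4}. In type \texttt{S4} its quadratic field is $\Q(\sqrt r)$. This field is real, so the other prime is neither $3$ nor of type \texttt{Nn}. Nor is it $7$, by (F2) and because $7$ is inert in $\Q(\sqrt5)$. So, by (F2), the other prime is $2$, and $\Q(\sqrt{\Delta_E})=\Q(\sqrt r)$. The valuations in (F2) now exclude $r=13$.
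\end{proof}

\section{\bf Unexplained entanglements --- non-split setting}\label{sec:nonsplit}

\begin{theorem}\label{thm:ns}
Let $p<q$ be primes congruent to $2$ modulo $3$, with $p=2$ allowed. Suppose that $G_p$ and $G_q$ normalize non-split Cartan subgroups and that $\theta_p\simeq\theta_q$. Then $j(E)=0$.
\end{theorem}

Assume the hypotheses, and put $N=pq$. Let $r\in\{p,q\}$ be odd. If $3\nmid e_r$, then inertia at $r$ permutes $\theta_r$ cyclically, by Lemma \ref{lem:local}. Its action on the other torsion module then gives $3\mid e_r$ after all. Hence
\begin{equation}\label{eq:four}
v_r(j)\geq4\quad\text{for each odd }r\in\{p,q\}.
\end{equation}
The group $G_q$ has no non-trivial unipotent element, and rational eigenvalues in it have ratio $\pm1$. So the Tate curve shows that
\begin{equation}\label{eq:mult}
v_\ell(j)<0\quad\Longrightarrow\quad\ell\equiv\pm1\ (\mathrm{mod}\ q)\quad\text{and}\quad q\mid v_\ell(j).
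\end{equation}

\subsection{The modular curve}
Let $V=\F_{p^2}\times\F_{q^2}$. Choose surjections $\iota_r\colon\F_{r^2}^\times\to\zZ3$, and put $\iota=\iota_p+\iota_q$. Then $\iota$ kills the scalars, and $\iota(\bar z)=-\iota(z)$. We can identify $E[N]$ with $V$ in such a way that Galois acts through
\[
H=\{z\mapsto hz,\ z\mapsto h\bar z\ :\ h\in V^\times,\ \iota(h)=0\}.
\]
So $E$ gives a rational point $x_E$ on $X=X_H$. Let $J$ be the Jacobian of $X$.

For a basis $(v,w)$ of $V$, let $(\tau;v,w)\in X(\C)$ be the curve $\C/(\Z+\Z\tau)$ with $1/N\mapsto v$ and $\tau/N\mapsto w$. Then
\[
(\tau;v,w)=(-1/\tau;w,-v)=(\tau+k;v,w+kv)\qquad(k\in\Z).
\]
All cusps have width $N$. We call $(i\infty;v,w)$ \emph{real} if $\iota(v)=0$, and \emph{complex} otherwise. Galois acts on the cusps by scaling $v$. Since $H$ contains the scalars, the real cusps form one orbit and the complex cusps form another.

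Let $B\subseteq J$ be the largest abelian subvariety over $\Q$ with $B(\Q)$ finite. Let $\mathrm{pr}\colon J\to B^\vee$ be dual to the inclusion. Define the chains
\[
\gamma(v,w)=\sum_{t\in(\zZ N)^\times}\{(iy;tv,w):0\leq y\leq\infty\}.
\]
The boundary of $\gamma(v,w)$ is $O(v)-O(w)$. Here $O(v)$ is the sum of the $\varphi(N)$ conjugates of $(i\infty;v,w)$, and it depends only on whether $\iota(v)=0$.

\begin{lemma}\label{lem:winding}
Every closed integral combination of the chains $\gamma(v,w)$ lies in $H_1(B,\Z)$.
\end{lemma}

\begin{proof}
The diagonal group for the basis $(v,w)$ has modular curve $X_0(N^2)$. Pull back from it to the curve of full level $N$, and push forward to $X$. This correspondence is defined over $\Q$, and it sends the path $\{0,i\infty\}$ to $\frac12\varphi(N)\gamma(v,w)$.

A differential on $J/B$ pulls back to a combination of forms $g(d\tau)$ with $A_g(\Q)$ infinite, and hence with $L(g,1)=0$. So its integral over $\gamma(v,w)$ vanishes.
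\end{proof}

\subsection{The complex cusps}

\begin{prop}\label{prop:cusps}
The point $x_E$ does not reduce to a complex cusp at any prime.
\end{prop}

\begin{proof}
Suppose that $x_E$ reduces to a complex cusp $x$ at a prime above $\ell$. By \eqref{eq:mult}, $\ell\nmid2N$. The point $\mathrm{pr}(x_E-x)\in B^\vee(\Q(\zeta_N))$ is torsion, by Manin--Drinfeld, and it reduces to zero. Hence it is zero. Taking conjugates, we find that
\begin{equation}\label{eq:killed}
\mathrm{pr}\text{ kills every divisor of degree zero supported on the complex cusps.}
\end{equation}

Suppose that $N=10$. Then $X$ has degree $60$, six cusps, at most four elliptic points of order two and at most three of order three. So its genus is positive. The simple factors of $J$ occur in $J_0(100)$ \cite[Appendix]{RSZB}, which has rank zero. Thus $B=J$ and $x_E=x$, which is absurd. From now on $q\geq11$.

For a divisor $Z$ of degree zero, take the differential of the third kind with residue divisor $Z$ and purely imaginary periods. Let $\omega_Z$ be its imaginary part divided by $2\pi$, and extend $Z\mapsto\omega_Z$ linearly to complex coefficients. The periods of $\omega_Z$ give the class of $Z$ in $J(\C)=\operatorname{Hom}(H_1(X,\Z),\mathbb R/\Z)$. The map $\mathrm{pr}$ is restriction to $H_1(B,\Z)$. We will contradict \eqref{eq:killed} by computing such periods.

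\emph{The divisors.} Write $\F_{q^2}=\F_q(\sqrt\epsilon)$, and let $\langle v,w\rangle$ be the coefficient of $\sqrt\epsilon$ in $\bar v_qw_q$. Put $\delta=\langle v,w\rangle$ and $\Nm z=z_q\bar z_q$. Let $\chi=\chi_p\chi_q=\zeta^\iota$, extended by zero, and let $s=(\chi-\bar\chi)/\sqrt{-3}\in\{0,\pm1\}$. Define $s_q$ from $\chi_q$ in the same way.

A complex cusp has the well-defined \emph{label} $s(v)\delta/\Nm v\in\F_q^\times$. Let $Z_n$ be the sum of the cusps with label $n$ minus the sum of those with label $-n$. For an odd character $\psi$ modulo $q$, put $Z_\psi=\sum_{n\in\F_q^\times/\pm1}\psi(n)Z_n$.

Let $g_z$ be the Siegel function of $z\in V$. The form
\[
\frac1{2\pi}\sum_{z\in V^\times}\psi(\Nm z/\delta)\,s(z)\,d\arg g_z
\]
is $H$-invariant. To find its residues, we use
\begin{align*}
\sum_{k\bmod p}\chi_p(kv+lw)&=\chi_p(v)\,(p\one_{p\mid l}-1),\\
\sum_{k\bmod q}\psi\Big(\frac{\Nm(kv+lw)}\delta\Big)\chi_q(kv+lw)&=\chi_q(v)\,\psi\Big(\frac\delta{\Nm v}\Big)\cdot
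\begin{cases}\psi^2(l)I_\psi&\text{if }\psi^2\neq1,\\ q\one_{q\mid l}-1&\text{if }\psi^2=1.\end{cases}
\end{align*}
Here $I_\psi=\sum_k\psi(k^2-\epsilon)\chi_q(k+\sqrt\epsilon)$. It is unchanged when $\chi$ is replaced by $\bar\chi$. It is a quotient of Gauss sums over $\F_{q^2}$ and $\F_q$, so $|I_\psi|=\sqrt q$. Summing against $\frac N2B_2(l/N)$ shows that our form is $\rho_\psi\omega_{Z_\psi}$, where
\[
\rho_\psi=\tfrac12(p^2\psi^2(p)-1)B_{2,\psi^2}I_\psi\quad(\psi^2\neq1),\qquad\rho_\psi=\tfrac1{12}(p^2-1)(q^2-1)\quad(\psi^2=1).
\]

\emph{The integrals.} From now on, take $\iota_p(v_p)=1$ and $\iota_p(w_p)=-1$. Put
\[
J_\psi=\sum_{z}\psi\Big(\frac{\Nm z\,\langle v,w\rangle}{\langle v,z\rangle\langle z,w\rangle}\Big)s_q(z),
\]
where $z$ runs over the lines in $\F_{q^2}$ other than those of $v_q$ and $w_q$.

We apply \eqref{eq:brunault} to the point $z=ktv+lw$ and sum over $t$. The sum over $t\in\F_p^\times$ of $\chi_p(z)$ is
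\[
\chi_p(v)\one_{p\nmid k}(p\one_{p\mid l}-1)+\chi_p(w)\one_{p\nmid l}(p\one_{p\mid k}-1),
\]
and $\chi_p(v)+\chi_p(w)=-1$. The sum over $t\in\F_q^\times$ of $\psi(\Nm z/t\delta)s_q(z)$ is $\psi(kl)J_\psi$. Summing against $B_1(k/N)B_1(l/N)$ gives
\[
\int_{\gamma(v,w)}\omega_{Z_\psi}=\beta_\psi J_\psi,\qquad\beta_\psi=\frac{(1-\psi(p))(1-p\psi(p))B_{1,\psi}^2}{\rho_\psi}.
\]
In both cases for $\rho_\psi$, the functional equation gives
\[
|\beta_\psi|=\frac2q\Lambda_\psi,\qquad\Lambda_\psi=\frac{|1-\psi(p)|}{|1+p\psi(p)|}\cdot\frac{|L(1,\psi)|^2}{|L(2,\psi^2)|}.
\]

\emph{The turning angles.} To obtain a period, we must move a cycle off the cusps along small arcs. Fix $v_0$ with $\iota(v_0)=1$, and a basis $(1,\vartheta)$ of $V$ with $\vartheta_q=\sqrt\epsilon$. If $\iota(v)\neq0$, then $(v,w)$ is $H$-equivalent to a unique basis $(v_0,v_0(k+l\vartheta))$. Its cusp is determined by $l$ and has label $l\bmod q$. The path $(iy;v,w)$ enters that cusp at the angle $-2\pi k/N$.

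Define $\kappa\in\F_q$ by $w_q/v_q\in\F_q^\times(\kappa+\sqrt\epsilon)$. Then $k/l\equiv\kappa s(v)\pmod q$, and replacing $v$ by $tv$ divides $(k,l)$ by $t$. Now sum $k/N$ over the upper ends of $\gamma(v,w)$, with the multiplicities of $Z_n$. The $p$-parts cancel between the labels $n$ and $-n$. What remains modulo $\Z$ is $2(1-p^{-1})\kappa s(v)n/q$, with $p^{-1}$ taken modulo $q$. At the lower ends, $\kappa s(v)$ becomes $-\kappa s(w)$.

The chain $\gamma_0$ with $\iota_q(v_q)=1$ and $w_q=\sqrt\epsilon\,v_q$ joins the two orbits of cusps, and it has $\kappa=0$. It also has $J_\psi=0$, as the substitution $z\mapsto\sqrt\epsilon\,z$ shows. So we may close up any $\gamma(v,w)$ by a multiple of $\gamma_0$ at no cost. Lemma \ref{lem:winding} and \eqref{eq:killed} now give, for all $v_q$, $w_q$ and $n$,
\begin{equation}\label{eq:cong}
\avg_{\psi\ \rm odd}\ \bar\psi(n)\beta_\psi J_\psi\equiv\pm\frac{2(1-p^{-1})\,\kappa\,(s(v)+s(w))\,n}q\pmod\Z.
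\end{equation}

\emph{The estimate.} Expanding the square and summing over ordered pairs of distinct lines $(v_q,w_q)$ gives
\begin{equation}\label{eq:meansq}
\sum|J_\psi|^2=\tfrac23(q^2-1)\cdot\begin{cases}q&\text{if }\psi^2\neq1,\\q+1&\text{if }\psi^2=1.\end{cases}
\end{equation}
The right side of \eqref{eq:cong} is non-zero exactly when $\kappa\neq0$ and $\iota_q(v_qw_q)\neq0$. This holds for $\frac23(q^2-1)$ pairs. For each of them, some $n$ puts the right side at distance $(q-1)/2q$ from $\Z$. Averaging over these pairs and applying Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:avg}
q-1\leq4\sqrt{q+1}\ \avg_\psi\Lambda_\psi.
\end{equation}

Apply Parseval's identity to $B_{1,\psi}$ and to $\sum_{0<k<q/2}\psi(k)=(\bar\psi(2)-2)B_{1,\psi}$. This gives
\[
\avg_\psi|L(1,\psi)|^2=\frac{\pi^2(q-1)(q-2)}{6q^2},\qquad\avg_\psi\Big|\Big(1-\frac{\psi(2)}2\Big)L(1,\psi)\Big|^2=\frac{\pi^2(q-1)}{8q}.
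\]
Also $|L(2,\psi^2)|^{-1}\leq15/\pi^2$, and the bound becomes $12/\pi^2$ when the Euler factor at $2$ is removed.

If $p=2$, removing the Euler factors at $2$ turns the first factor of $\Lambda_\psi$ into $|1-\psi(2)|/|2-\psi(2)|\leq\frac23$. So $\avg\Lambda_\psi\leq(q-1)/q$. Then \eqref{eq:avg} gives $q^2\leq16(q+1)$, and hence $q<17$. If $p\geq5$, the first factor is at most $2/(p-1)$, and \eqref{eq:avg} gives $(p-1)q^2\leq20(q-2)\sqrt{q+1}$. This leaves
\[
(p,q)=(2,11),\quad(5,11),\quad(5,17).
\]

In these cases, take $\psi$ of order $q-1$. By \eqref{eq:cong}, $q\beta_\psi J_\psi$ is always an algebraic integer. By \eqref{eq:meansq}, $\beta_\psi$ is therefore integral away from $q(q^2-1)$. Since $\Q(\zeta_q)$ has class number one, $B_{1,\psi}$ is a unit away from $2q$. The formula for $\beta_\psi$ then shows that every prime dividing $1+p\psi(p)$ divides $q(q^2-1)(p+1)$. But the norm of $1+p\psi(p)$ is $31$, $521$ and $2\cdot17\cdot11489$ in the three cases. This is a contradiction.
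\end{proof}

\subsection{A height inequality}
For a cyclic subgroup $C\subset E[N]$ of order $N$, put $m(C)=\chi(z)+\bar\chi(z)\in\{2,-1\}$, where $z$ generates $C$. The sum of $m$ vanishes when one of $C_p,C_q$ is fixed and the other varies. Consider
\[
U=\prod_C\Delta(E/C)^{m(C)}\in\Q^\times.
\]
At a prime $\ell$ of potentially good reduction, $v_\ell(\Delta(E/C))$ depends only on the $\ell$-part of $C$. Hence $v_\ell(U)=0$.

At any other prime, the Tate parameter of $E/C$ has valuation $\#(C\cap\mu_N)^2v_\ell(\sq)/N$. Hence $v_\ell(U)=m(\mu_N)(p-p^{-1})(q-q^{-1})v_\ell(\sq)$. By Proposition \ref{prop:cusps}, $m(\mu_N)=2$. If $d$ is the denominator of $j$, we conclude that
\begin{equation}\label{eq:finite}
\log|U|=\mu\,(q-q^{-1})\log d,\qquad\mu=2(p-p^{-1}).
\end{equation}

Assume that $j\neq0$. Write $j=j(\tau)$, where either $\tau=iy$ with $y\geq1$, or $\tau=\frac12+iy$ with $y\geq\frac12$. Put $p'=1$ if $p=2$, and $p'=p$ otherwise.

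\begin{lemma}\label{lem:height}
We have $(1-q^{-2})\log d+(1-\frac2{3q})\,2\pi y\leq4\log^+(q/y)+3\log p'$.
\end{lemma}

\begin{proof}
For $\tau'$ with imaginary part $y'$, put
\[
\lambda(\tau')=\log(|\Delta(\tau')|y'^6)=-2\pi y'+6\log y'+\varepsilon(\tau').
\]
Then $|\varepsilon|\leq24|\sq|/(1-|\sq|)^2$. This is at most $1.14$, $0.105$, $0.046$ and $0.01$ for $y'\geq\frac12$, $\frac{\sqrt3}2$, $1$ and $\frac54$ respectively. The function $\lambda$ depends only on the elliptic curve, so $\lambda\leq-6$ everywhere. For a prime $r$ we have
\begin{equation}\label{eq:lambdahecke}
\sum_{\#C=r}\lambda(E'/C)=(r+1)\lambda(E')-6(r-1)\log r.
\end{equation}

Now $\log|U|=\sum_Cm(C)\lambda(E/C)$. Fix $C_q$, put $E'=E/C_q$, and let $\Phi(E')$ be the corresponding partial sum over $C_p$. We claim that $\Phi(E')\leq c_p-\alpha\lambda(E')$, where
\[
(\alpha,c_p)=(2,-3.8)\ \text{ if }p=2,\qquad(\alpha,c_p)=\big(p+1,\ 6(p-1)\log p-6(p+1)\big)\ \text{ if }p\geq5.
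\]
For $p\geq5$, this follows from $\lambda\leq-6$ and \eqref{eq:lambdahecke}.

For $p=2$ we have $\Phi(E')+2\lambda(E')=3\lambda(E'')-\lambda(E')+6\log2$, where $E''$ is $2$-isogenous to $E'$. Let $y'$ be the height of $E'$ in the fundamental domain. If $y'\leq\sqrt3$, the right side is at most $-18+7.7+4.2$. Otherwise it is at most $-\pi y'+12\log(y'/2)+0.42\leq-3.8$. This proves the claim.

We apply the claim to the $q$ points $(\tau+k)/q$. Our choice of $\tau$ gives $\varepsilon(\tau)\geq-0.046$, because $\varepsilon(\tau)>0$ when $\sq<0$. So \eqref{eq:lambdahecke} yields
\[
-\sum_{k\bmod q}\lambda\Big(\frac{\tau+k}q\Big)\leq2\pi y+6q\log(q/y)+0.06q.
\]
Complex conjugation preserves $\langle1/N\rangle$ and negates $\iota$. Hence $m(\langle1/N\rangle)=2$, and the remaining term is
\[
\Phi(q\tau)=-2\pi\mu qy+24\log p+\varepsilon',
\]
where $|\varepsilon'|\leq0.04$ if $p=2$, and $|\varepsilon'|\leq1.52(p+1)$ otherwise. Together with \eqref{eq:finite}, these bounds give
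\[
\mu(q-q^{-1})\log d+(\mu q-\alpha)2\pi y\leq6\alpha q\log(q/y)+(c_p+0.06\alpha)q+24\log p+\varepsilon'.
\]
Here $\alpha/\mu\leq\frac23$, and the last three terms add up to at most $3\mu q\log p'$. Now divide by $\mu q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
Suppose that $j\neq0$. If $d>1$, then $d\geq(2q-1)^q$ by \eqref{eq:mult}. Lemma \ref{lem:height} would give $(q-q^{-1})\log(2q-1)\leq4\log2q+3\log p'$, which is false. So $j\in\Z$, and $|j|\geq(p'q)^4$ by \eqref{eq:four}.

Let $q\geq11$. Then $e^{2\pi y}\geq|j|-2079\geq0.85(p'q)^4$ by \cite[Lemma 1]{BMZ}, and so $y\geq1.5$. Lemma \ref{lem:height} now gives $\log p'+1.45\leq\frac8{3q}\log(p'q)$, which is false.

Let $(p,q)=(2,5)$. Since $K_5$ is imaginary, $\Delta_E<0$ and $j<1728$. The lemma gives $y<\sqrt5/2$, so $j>j(\frac{1+\sqrt{-5}}2)=632000-282880\sqrt5>-625$. Thus $j=625$ or $j=1250$. The $j$-map of $X_{ns}^+(5)$ is \cite{Zyw}
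\[
5^3(t+1)(2t+1)^3(2t^2-3t+3)^3/(t^2+t-1)^5.
\]
It takes the values $0,2$ on $\mathbb P^1(\F_3)$ and $0,2,3,6$ on $\mathbb P^1(\F_7)$. But $625\equiv1\pmod3$ and $1250\equiv4\pmod7$.
\end{proof}

\section{\bf Unexplained entanglements --- level three setting}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $q\equiv2\pmod3$ be an odd prime. Suppose that $G_q$ normalizes a non-split Cartan subgroup and that $\theta_3\simeq\theta_q$. Then $j(E)=0$.
\end{theorem}

Assume the hypotheses, and suppose that $j\neq0$. Fix an embedding $\overline\Q\subset\overline\Q_q$, and write $v=v_q$. As in \eqref{eq:four}, we have $v(j)\geq4$. Also $K_q=K$, so inertia at $q$ lies in the Cartan subgroup. Since inertia is not scalar, the Cartan subgroup is the group $\F_{q^2}^\times$ of Lemma \ref{lem:local}(ii).

The isomorphism $\theta_q\simeq\theta_3$ attaches a cube root $\delta(C)$ of $\Delta_E$ to each subgroup $C$ of order $q$. The function $\delta$ is Galois equivariant, and it transforms under the Cartan subgroup by a cubic character.

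\subsection{A disc around $j=0$}
Consider the family
\[
E_u\colon y^2=x^3+ux+\tfrac14,\qquad\Delta_u=-(27+64u^3),\qquad u=q\sigma.
\]
The curve $E_0$ has CM by $\cO$, has good reduction away from $3$, and has $E_0[3]\subset E_0(K)$. Our curve $E$ is geometrically isomorphic to the fibre at a point $\sigma_0$ with $\sigma_0^3\in\Q^\times$ and $v(\sigma_0^3)\geq1$.

Let $W$ be the ring of Witt vectors of $\overline\F_q$. Over $W[[\sigma]]/q$, the family is constant and supersingular. So there is a $\varpi$ with $\varpi^{q^2-1}\in qW^\times$ such that $[q](\varpi t)/q\varpi\equiv t-t^{q^2}\pmod\varpi$. By Hensel's lemma, the non-zero $q$-torsion points are defined over $W[\varpi][[\sigma]]$. Their leading terms are $\alpha\varpi$ with $\alpha\in\mu_{q^2-1}$, and the automorphisms $\varpi\mapsto\alpha\varpi$ permute them.

We label the subgroups of order $q$ as $C_z$, where $z=\alpha^{q-1}\in\mu_{q+1}$. The Cartan subgroup acts on $z$ by rotations. The subgroup $C_1$ is defined over $W[\Pi][[\sigma]]$, where $\Pi=\varpi^{q-1}$, and $C_z$ is its image under $\Pi\mapsto z\Pi$.

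Choose a normalized basis $(P,Q)$ of $E_u[3]$ over $W[[u]]$, with $P\in E_0[\sqrt{-3}]$ at $u=0$. After adding a multiple of $P$ to $Q$, we have
\[
\delta(C_z)=z^{-m'}\eta^8(E_u,P,Q),\qquad m'\in\{\tfrac13(q+1),\tfrac23(q+1)\}.
\]
This formula extends $\delta$ to the whole family.

The isomorphism $[\zeta]\colon E_u\to E_{\zeta^2u}$, $(x,y)\mapsto(\zeta x,y)$, multiplies $t$ and the differential by $\zeta$. Thus it sends $C_z$ to $C_{\zeta z}$, and it multiplies $\eta^8$ by $\zeta^{-1}$. It follows that it sends $(P,Q)$ to $(P,Q-P)$ and $\delta$ to $\zeta^{m'-1}\delta$.

\begin{lemma}\label{lem:mprime}
We have $m'\not\equiv1\pmod3$. The isomorphism class of $(E_0,\delta)$ is defined over $K$.
\end{lemma}

\begin{proof}
An inertia element that multiplies $\Pi$ by a generator of $\mu_{q+1}$ sends $(\sigma_0,\delta)$ to $(\zeta^k\sigma_0,\zeta^{\pm1}\delta)$ for some $k$. It also fixes the class of $(E,\delta)$. Hence $[\zeta]$ cannot preserve $\delta$, which is the first claim. Consequently the three pairs $(E_0,\zeta^k\delta)$ are isomorphic. The group $\Gal(\overline\Q/K)$ permutes them, since it acts on $E_0[q]$ through $(\cO/q)^\times=\F_{q^2}^\times$.
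\end{proof}

Put $M=q$ if $m'\equiv0\pmod3$, and $M=2q$ if $m'\equiv2\pmod3$. Let $m\in\{\frac13(q+1),\frac23(q+1)\}$ be congruent to $Mm'$ modulo $q+1$. In both cases,
\begin{equation}\label{eq:mM}
m\equiv M-2\pmod3.
\end{equation}
Let $D$ run over the subgroups of $E_u$ of order $M/q$. For $g\in\{a,c\}$, write
\[
g^D(\sigma,z):=g\big(E_u/(D+C_z)\big)=\sum_{i=0}^q(z\Pi)^ig_i^D(\sigma).
\]
The coefficients $g_i^D$ lie in $W[[\sigma]]$. Indeed, for $0\neq R\in E_u[6]$, formula \eqref{eq:dist} and the addition law give
\[
\cE(E_u/C,R)=q\,\cE(E_u,R)+\sum_{0\neq S\in C}\frac{y(R)}{x(R)-x(S)},
\]
and this is integral. Transport along $[\zeta]$ gives
\begin{equation}\label{eq:sym}
a^{\zeta D}(\zeta^2\sigma,\zeta z)=\zeta^{-1}a^D(\sigma,z),\qquad c^{\zeta D}(\zeta^2\sigma,\zeta z)=\zeta^{M-1}c^D(\sigma,z).
\end{equation}
For $0\leq i\leq q$, define $0\leq i'\leq q$ by $i+i'\equiv m\pmod{q+1}$, and put
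\[
F_i=\sum_D\big(a_i^Dc_{i'}^D-c_i^Da_{i'}^D\big).
\]
By \eqref{eq:mM} and \eqref{eq:sym}, we have $F_i\in W[[\sigma^3]]$.

\begin{lemma}\label{lem:div}
For every $i$, we have $F_i(0)\equiv0\pmod q$.
\end{lemma}

\begin{proof}
Let $1\neq\beta\in\mu_{q+1}$. The isogeny $E_u/(D+C_z)\to E_u/D\to E_u/(D+C_{\beta z})$ is cyclic of degree $q^2$. Together with a normalized basis $b$ of $E_u[3]$, it gives a point of $Y_{q^2}$. Let $Z_\beta(\sigma)$ be the sum of these points over all $D$, $z$ and $b$ with $\eta^8(E_u,b)=\delta(C_z)$. The divisor $Z_\beta(\sigma_0)$ is defined over $K$. By Lemma \ref{lem:mprime}, so is $Z_\beta(0)$.

Replacing $(P,Q)$ by such a basis $b$ multiplies $\eta^8(E_u)$ by $z^{-m'}$. On a quotient of degree $M$, it therefore multiplies $\eta^8$ and $\cF_{q^2}$ by $z^{-m}$. The Kodaira--Spencer map of our family is a constant multiple of $d\sigma/\Delta_u$. Hence $Z_\beta^*\cF_{q^2}$ is a non-zero constant times $d\sigma/\Delta_u$ times
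\begin{equation}\label{eq:pullback}
\sum_{D,z}z^{-m}\big(a^D(\sigma,z)c^D(\sigma,\beta z)-c^D(\sigma,z)a^D(\sigma,\beta z)\big)=(q+1)\sum_i\beta^{i'}\Pi^{i+i'}F_i(\sigma).
\end{equation}
By Lemmas \ref{lem:chab} and \ref{lem:RS}, its integral from $0$ to $\sigma_0$ vanishes. For $\beta=1$, the expression \eqref{eq:pullback} is zero. Fourier inversion in $\beta$ now gives $\int_0^{\sigma_0}F_i\,d\sigma/\Delta_u=0$ for each $i$. The lemma follows, because $v(\sigma_0^{3k}/(3k+1))>0$ for all $k\geq1$.
\end{proof}

\subsection{Central values}
The period lattice of $E_0$ is $\Omega\cO$, where $|\Omega|=\Gamma(1/3)^3/2\pi=3.0599\ldots$

\begin{lemma}\label{lem:even}
For $g\in\{a,c\}$, every non-zero $g_i^D(0)$ has even valuation.
\end{lemma}

\begin{proof}
Let $g_i^D(0)\neq0$. By \eqref{eq:hecke0}, $i\neq0$. If $M=2q$, then \eqref{eq:hecke0} and \eqref{eq:sym} show that $g_i^D(0)$ varies with $D$ by a non-trivial character of $(\cO/2)^\times$. Average over $z$ and $D$, and apply \eqref{eq:dist}. Up to $q$-adic units, we obtain
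\[
\Pi^ig_i^D(0)=\frac q\Omega\sum_{\alpha\in\cO}\frac{\phi(\alpha)}\alpha=\frac q\Omega L(\bar\varphi,1).
\]
Here $\phi$ is a character of $(\cO/3M)^\times$ which is non-trivial at each prime dividing $3M$, restricts to $\chi_{-3}$ on $\Z$, and is the identity on $\mu_6$. The Hecke character is $\varphi((\alpha))=\bar\phi(\alpha)\alpha$. It is the character of $E_0$ times a ring class character $\varepsilon$, which is ramified at $q$ and has order dividing $q+1$.

Let $K'/K$ be the cyclic extension cut out by $\varepsilon$. Let $L$ be the field generated over $K$ by the values of $\varepsilon$, and let $\mathfrak q$ be its prime given by $v$. Then $L_{\mathfrak q}=K_q$, and complex conjugation fixes $\mathfrak q$. The abelian variety $A=E_0\otimes_\cO\cO_L(\varepsilon)$ over $K$ has CM by $\cO_L$ and Hecke character $\varphi$. Since $L(\bar\varphi,1)\neq0$, Theorem 1.2 of \cite{BF} says that $A(K)$ and $\Sha(A/K)$ are finite, and that
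\[
\frac{L(\bar\varphi,1)}{\Omega_A}=\frac{|\Sha(A/K)|_L}{|A(K)|_L\,|A^\vee(K)|_L}\prod_w|\Phi_w|_L
\]
as fractional ideals at $\mathfrak q$. Here $|\cdot|_L$ is the order ideal, the $\Phi_w$ are the component groups, and $\Omega_A$ is the N\'eron period at $\mathfrak q$.

The two torsion groups are prime to $\mathfrak q$, since inertia at $3$ contains an element acting as $-1$. So are the $\Phi_w$, since $A$ has good reduction over an extension of degree prime to $q$ \cite{ELL}. The Lie algebra of the N\'eron model at $q$ consists of the Galois invariants of the one over the tame extension $K'$ \cite{Edi}. As $\varepsilon$ is ramified at $q$, this gives $0<v(\Omega/\Omega_A)<1$. Also $0<v(\Pi^i)<1$. Comparing integer parts shows that $v(g_i^D(0))$ is the length of $S=\Sha(A/K)[\mathfrak q^\infty]$.

The module $S$ is the eigenspace in $\Sha(E_0/K')[q^\infty]$ for the character $\varepsilon^{-1}$, which takes values in the norm one elements of $\cO_q$. The Cassels--Tate pairing is alternating and Galois invariant, and its adjoint on $\cO$ is complex conjugation. So distinct eigenspaces are orthogonal, and the pairing is perfect on $S$.

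Since $K'/\Q$ is dihedral, complex conjugation acts semilinearly on $S$. Thus $S=S^+\otimes_{\Z_q}\cO_q$, and the pairing is perfect and alternating on $S^+$. The length of $S$ is therefore even.
\end{proof}

Put $\sigma=0$ and $\beta=\zeta$ in \eqref{eq:pullback}. By \eqref{eq:sym}, the left side becomes
\[
\zeta^{-1}\sum_zz^{-m}\sum_D\big(\zeta^Ma^Dc^{D'}-c^Da^{D'}\big)(0,z),\qquad D'=\zeta^{-1}D.
\]
If $M=q$, the inner sum is $(\zeta^2-1)ac$, evaluated at $E_0/C_z$.

If $M=2q$, let $\tau$ correspond to $E_0/C_z$. The three pairs $(a^D,c^D)$ are $-2(a,c)(2\tau)$, $(a,c)(\frac\tau2)$ and $(a,c)(\frac{\tau+3}2)$. Comparing characters and leading terms gives
\[
\sum_D(a^Dc^{D'}+c^Da^{D'})=-6c^2,\qquad\sum_D(a^Dc^{D'}-c^Da^{D'})=\pm18\eta^4.
\]
So the inner sum is $3(1-\zeta)(c^2\pm\sqrt{-3}\,\eta^4)$.

Accordingly, let $f_z$ be the value at $E_0/C_z$ of $ac$ if $M=q$, and of this form $c^2\pm\sqrt{-3}\,\eta^4$ if $M=2q$. Put
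\[
\Sigma=\sum_zz^{-m}f_z.
\]
By \eqref{eq:mM} and \eqref{eq:sym}, the summand is invariant under $z\mapsto\zeta z$. The group $\Gal(\overline\Q/K)$ fixes $(P,Q)$, commutes with $[\zeta]$ and rotates $z$. Hence $\Sigma^3\in K$.

\begin{lemma}\label{lem:vSigma}
We have $v(\Sigma)\geq7/3$.
\end{lemma}

\begin{proof}
Up to a $q$-adic unit, $\Sigma=\sum_i\zeta^{i'}\Pi^{i+i'}F_i(0)$. The terms with $i\equiv i'\pmod3$ cancel, because $F_{i'}=-F_i$.

Let $i\not\equiv i'\pmod3$. By \eqref{eq:sym} and \eqref{eq:hecke0}, $a_i^D(0)$ vanishes for $i\not\equiv2$ if $M=q$, and for $i\equiv2$ if $M=2q$. By \eqref{eq:mM}, exactly one of $i,i'$ is $2$ modulo $3$. So only one of the two products in $F_i(0)$ survives, and by \eqref{eq:sym} it does not depend on $D$. Lemmas \ref{lem:div} and \ref{lem:even} therefore give $v(F_i(0))\geq2$. Finally, $v(\Pi^{i+i'})\geq m/(q+1)\geq1/3$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
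The number $\Sigma/9$ is a non-zero algebraic integer.
\end{lemma}

\begin{proof}
The values $f_z$ are integral away from $3$. Fix a place above $3$, and write $A\sim B$ if $A/B$ is a unit there with residue $1$. Let $E'=E_0/C_z$.

We have $y(E',P)=\sum_{S\in C_z}y(P+S)$. Here $y(P)=\pm\frac12$. The other terms have valuation at least $3/4$, because the points $P+S$ are integral on a good model. By \eqref{eq:ident}, it follows that $(a^3-c^3)(E')\sim(a^3-c^3)(E_0)$.

The isogeny $E_0\to E'$ reduces to an endomorphism of degree $q$ of the unique supersingular curve in characteristic three. It acts on the tangent space by some $\alpha\in\F_9$ with $\alpha^4=q=-1$. So $\Delta(E')\sim\alpha^{12}\Delta(E_0)\sim-\Delta(E_0)$.

Now $27\Delta=c^3(a^3-c^3)^3$, while $a(E_0)=0$ and $c(E_0)^{12}=3^6$. We deduce that at $E'$,
\[
c\sim-c(E_0),\qquad v_3(c)=\tfrac12,\qquad v_3(a)\geq\tfrac12,\qquad-3\eta^8/c^4\sim-1.
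\]
So each $f_z/3$ is integral. The terms of $\Sigma$ come in equal triples, and thus $\Sigma/9$ is integral.

If $M=2q$, then $z^{-m}f_z/c(E_0)^2$ reduces to $1\pm\sqrt{-1}\in\F_9$. Hence $\Sigma/(3c(E_0)^2)$ reduces to an element of $\frac13(q+1)+\F_3\sqrt{-1}$. This is non-zero, since $m'\equiv2\pmod3$ implies $9\nmid q+1$.

If $M=q$, then \eqref{eq:ident} writes $\Sigma$ as a non-zero multiple of $\sum_{\alpha\in\cO}\phi(\alpha)\alpha^{-2}$, for a character $\phi$ modulo $3q$. The terms $z^{-m}f_z$ are non-zero and $\mu_3$-invariant, so $\phi(\alpha)\alpha^{-2}$ is invariant under units. The sum is then six times the value at $s=1$ of the $L$-function of a unitary Hecke character. This is non-zero by Hecke's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemmas \ref{lem:vSigma} and \ref{lem:nonzero}, $(\Sigma/9)^3$ is a non-zero element of $q^7\cO$. Hence
\begin{equation}\label{eq:lower}
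|\Sigma|\geq9q^{7/3}.
\end{equation}

Let $\tau$ represent $E_0/C_z$ in the fundamental domain, and let $y=\operatorname{Im}\tau$. We have $4\pi^2/\operatorname{covol}(\Omega\cO)<4.87$. The invariance of $|a|^2+2|c|^2$ and the $\sq$-expansions therefore give
\[
|f_z|\leq4.87\,q\,y\Big(\tfrac12|a(\tau)|^2+|c(\tau)|^2+\sqrt3\,|\eta(\tau)|^4\Big)\leq4.87\,q\Big(\frac y2+0.87\Big).
\]
Moreover $y=\sqrt3\,q/(2\Nm\alpha)$, where $\alpha\Omega/q$ is a shortest period of $E_0/C_z$. The ideal $(\alpha)$ determines the $\mu_3$-orbit of $z$, and $\cO$ has at most $k$ non-zero ideals of norm at most $k$. Summing over the $(q+1)/3$ orbits, we get
\[
\frac{|\Sigma|}{9q^2}\leq0.57+0.71\sum_{k=1}^{(q+1)/3}\frac1k.
\]
The right side is less than $1.64<5^{1/3}$ for $q=5$, and less than $2.06<11^{1/3}$ for $q=11$. For $q\geq17$, it is at most $1.28+0.71\log\frac{q+1}3<q^{1/3}$. This contradicts \eqref{eq:lower}.
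\end{proof}

\section{\bf Unexplained entanglements --- split setting}\label{sec:split}

\begin{theorem}\label{thm:split}
Let $E/\Q$ be non-CM with $G_7$ of type \textup{\texttt{Ns}}. Then there is no prime $r\neq7$ for which $\theta_r$ is defined and isomorphic to $\theta_7$.
\end{theorem}

\begin{proof}
Suppose that $\theta_r\simeq\theta_7$. By Lemma \ref{lem:int7}, it is enough to show that $j\in\Z$. By (F4), we may assume that $r\in\{2,3,5\}$.

If $r=2$ or $5$, consider the subgroups $C_r+C_7$ in which $C_7$ is not an axis and the classes of $C_r$ and $C_7$ correspond. They define a rational divisor on $X_0(7r)$, whose Jacobian has rank zero. If $r=3$, consider the isogenies $E\to E/C_7$ with $C_7$ not an axis, together with the normalized bases for which $\eta^8$ corresponds to the class of $C_7$. They define a $K$-rational divisor on $Y_7$, and Lemma \ref{lem:RS} applies.

Let $v_\ell(j)<0$, and write the Tate parameter as $u^{7r}$. If $\ell\nmid7r$, then $v_\ell(u)\geq1$. Indeed, inertia acts on $E[7]$ by scalars, so it fixes $\theta_r$ and has no non-trivial unipotent action on $E[r]$. Our divisor varies analytically with $u$ and is cuspidal at $u=0$. So Lemma \ref{lem:chab} applies, by Manin--Drinfeld.

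Let $\xi$ be a primitive seventh root of unity. Give the line $\langle\xi^ku^r\rangle$ the coordinate $k$, and give $\mu_7$ the coordinate $\infty$. Let $b_0,b_1,b_2$ be the sums of $\xi^k$ over the finite points of the three pairs in $\theta_7$. After changing $\xi$, and changing $u$ by a root of unity, there are two cases.
\begin{itemize}
\item If $\mu_7$ is an axis, the $b_i$ are the numbers $\xi^k+\xi^{-k}$.
\item If $\mu_7$ is not an axis, the $b_i$ are $1$, $\xi^3+\xi^5$ and $\xi^2+\xi^4$ in some order. The stabilizer of $\mu_7$ has projective order two, so $\ell\equiv\pm1\pmod7$.
\end{itemize}
Take a form that has expansion $\sum\alpha_nx^n$ at the cusp $0$. Lemma \ref{lem:chab} gives
\begin{equation}\label{eq:tate}
\sum_{n\geq1}\alpha_n\gamma_nu^n/n+\cdots=0.
\end{equation}
Here $\gamma_1$ is the sum of roots of unity given below, and $\gamma_n$ is obtained from it by replacing the roots of order prime to $3$ with their $n$th powers. The dots stand for the subgroups that contain $\mu_r$ or $\mu_7$. They are of order $u^2$, $u^7$ and $u^5$ for $r=2$, $3$ and $5$ respectively.

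\emph{The case $r=2$.} The decomposition group at $\ell$ has order at most two on $\theta_2$. So $\ell\equiv\pm1\pmod7$ in the axis case as well. We have $\gamma_1=b_1-b_2$, and \eqref{eq:tate} gives $v_\ell(\gamma_1)\geq v_\ell(u)\geq1$.

The norm of $\gamma_1$ is a power of $7$, unless $\mu_7$ is not an axis and $\pm\gamma_1$ is conjugate to $\xi^3+\xi^5-1$. In that case the norm is $29$. So the only possibility is $\ell=29$ and $v_\ell(u)=1$, with $\mu_7$ not an axis. In \eqref{eq:js7}, the cusp where $\mu_7$ is an axis is $t=\infty$. Hence $t\in\Z$, and $|f_7(t)|$ is $29^2$ or $7\cdot29^2$. There is no such integer $t$.

\emph{The case $r=3$.} We use $\cF_7/3$. Here $\alpha_1=\pm1$, the $\alpha_n$ are integers, and they vanish unless $n\equiv1\pmod3$. We have $\gamma_1=b_0+\zeta b_1+\zeta^2b_2$.

In the axis case, $\gamma_1$ is a cubic Gauss sum, each $\gamma_n/\gamma_1$ is a value of a cubic character modulo $7$, and the dots are absent. So the first term of \eqref{eq:tate} strictly dominates the others, for every $\ell$. This is impossible.

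In the other case, \eqref{eq:tate} gives $v_\ell(\gamma_1)\geq3$. Up to a root of unity, $\gamma_1$ is a non-zero element of $\Q(\zeta_{21})^+$ whose six conjugates have squares adding up to $34$. Its norm is at most $(34/6)^3<13^3$, which is a contradiction.

\emph{The case $r=5$.} As in \eqref{eq:mult}, $\ell\equiv\pm1\pmod5$. The newforms of level $35$ begin $x+x^3$ and $x+\beta x^2-(\beta+1)x^3$, where $\beta^2+\beta=4$. So there are $\ell$-integral forms $x^n+O(x^4)$ for $n=1,2,3$. Then \eqref{eq:tate} gives $v_\ell(\gamma_n)\geq4-n$ for these $n$.

In a suitable coordinate, the classes of $\theta_5$ are $\{\infty,0\}$, $\{1,2\}$ and $\{3,4\}$. Hence $\gamma_1$ is the unit $\zeta_5+\zeta_5^2$ times
\[
\gamma=(b_1-b_0)+\zeta_5^2(b_2-b_0).
\]
In the axis case, $\gamma$ lies in a field of degree $12$, and the mean of $|\gamma|^2$ over its conjugates is $49/6$. Its norm is a non-zero multiple of $7^4\ell^3$. But $(49/6)^6<7^4\cdot11^3$.

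In the other case, $K_5=K_7$ forces $\ell\equiv\pm1\pmod{35}$, so $\ell\geq71$. The three bounds on the $\gamma_n$ then concern three distinct primes dividing $\gamma$ in $\Q(\zeta_{35})$. So $\ell^6$ divides its norm. The mean of $|\gamma|^2$ is now less than $7$, and $7^{12}<71^6$. This is again a contradiction.
\end{proof}

\section{\bf Unexplained entanglements --- CM setting and conclusion}\label{sec:CM}

\begin{lemma}\label{lem:CM}
Let $E/\Q$ have CM and an unexplained $(p,q)$-entanglement of type $T\not\simeq\zZ2$. Then $j(E)=0$, and $((p,q),T)$ is as in part (3) or (4) of Theorem \ref{thm:B}.
\end{lemma}

\begin{proof}
Let $E$ have CM by an order $R$ with fraction field $k$. Let $\cG\subseteq(R/pq)^\times$ be the image of $\Gal(\overline\Q/k)$, with projections $\cG_p$ and $\cG_q$. The units $R^\times$ surject onto $(R/pq)^\times/\cG$ \cite{BC}.

Now $\Gal(Fk/k)$ is a quotient of $(\cG_p\times\cG_q)/\cG$. So it is cyclic of order dividing $\#R^\times$, and complex conjugation inverts it. Thus $T$ is a quotient of $D_{\#R^\times}$. By Lemma \ref{lem:V4}, $T$ is $S_3$, $D_4$ or $D_6$. In the last two cases $k\subset\Q(\sqrt{p^*},\sqrt{q^*})$, which excludes $D_4$ and forces $p=3$ for $D_6$. So $R=\cO$.

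If $p$ and $q$ are both $\pm1$ modulo $9$, then $\zeta$ is a cube in $(\cO/pq)^\times$. The quotient $(\cO/pq)^\times/\cG$ is generated by $\mu_6$, so its order is then prime to $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:CM}, the curve $E$ is non-CM. By Proposition \ref{prop:reduce}, we may assume that $\theta_p\simeq\theta_q$. Theorems \ref{thm:ns}, \ref{thm:three} and \ref{thm:split} leave only $(p,q)=(2,3)$, which is case (1).

In cases (1) and (2), $G_{pq}$ lies in a fibered product over $S_3$, which is unique up to conjugacy. In case (3), $\Q(E[2])$ is cut out by one of the three non-cyclotomic cubic quotients of the Borel subgroup. These are the five groups in \cite[Section 8.1]{DM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity follows from Theorem \ref{thm:A} and Lemma \ref{lem:CM}. For the converse, recall that $\Q(E[r])$ contains the CM field for $r\geq3$ \cite[Lemma 3.15]{BCS}. Every prime division field of $y^2=x^3+x$ therefore contains $i$. By Lemma \ref{lem:CM}, this one curve realizes (1) for all $(p,q)$. Case (2) occurs by \cite{DM}.

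Let $\phi\colon\widehat\cO^\times\to\mu_6$ be a continuous character which is the identity on $\mu_6$ and commutes with complex conjugation. Then $(\alpha)\mapsto\bar\phi(\alpha)\alpha$ is the Hecke character of a sextic twist $E/\Q$ of $E_0$. The adelic image of $\Gal(\overline\Q/K)$ is $\ker\phi$, and every prime division field of $E$ contains $K$.

For each prime $r$, there is a cubic character $\chi_r$ of $(\cO/r)^\times$ that commutes with conjugation. It satisfies $\chi_r(\zeta)\neq1$ exactly when $r\not\equiv\pm1\pmod9$. Under the hypothesis of (3), we can invert these characters as needed so that $\chi_p\chi_q(\zeta)=\zeta$. Let $\phi$ be the product of $\chi_p\chi_q$ with the quadratic character modulo $\sqrt{-3}$. Then $[F:K]=3$ and $T\simeq S_3$.

If $p=3$, multiply this $\phi$ by $\alpha\mapsto\big(\frac{\Nm\alpha}q\big)$. Then $[F:K]=6$ and $T\simeq D_6\simeq S_3\times\zZ2$.
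\end{proof}

\end{document}
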